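\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\order}[1]{\mathcal{O}\left( #1 \right)}
\newcommand{\wbar}{\overline{w}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\ybar}{\overline{y}}
\newcommand{\what}{\widehat{w}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf A Short Proof of the Regret Bound for Distributed Online Prediction with Approximate Distributed Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Tsianos and Rabbat (2014) that distributed mini-batch dual averaging has regret $\order{\sqrt{m}}$ on $m$ samples even when the nodes average only approximately. We prove it by bounding the one-round change of a single potential function. The proof takes about a page and needs no auxiliary lemma beyond two textbook inequalities. It also gives a sharper bound: the averaging error $\delta$ enters through one term instead of three, and the variance term is halved. The original statement omits a term and a hypothesis that appear in its own proof. We restore both and show that it is false without either. The number of gossip iterations sufficient for optimal regret, and the $\order{1/\sqrt{nT}}$ rate for stochastic optimization with $n$ nodes and $T$ rounds, each follow in a few more lines.
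\end{abstract}

\section{Introduction}

Processors that learn from a common data stream can reduce the noise in their gradients by averaging them. An exact average requires coordination across the whole network, whereas an approximate one can be obtained by a few exchanges between neighbours. Tsianos and Rabbat~\cite{TR} showed that the approximate average is good enough. This paper gives a short explanation of why. We first recall the two problems to which their result applies.

\subsection{Online Prediction}

A network of $n$ nodes works in rounds. During round $t$, node $i$ uses one predictor $w_i(t)$ from a convex set $\W$, and pays $f(w_i(t),x)$ on each sample $x$ that it receives. All samples are independent and have the same distribution. In each round, $b$ samples are used to compute gradients, and a further $\mu$ arrive while the nodes communicate. Both groups are split evenly among the nodes. Put $B=b+\mu$, let $F(w)=\E_x[f(w,x)]$, and let $w^*$ minimize $F$ over $\W$. After $T$ rounds, that is, $m=BT$ samples, the regret is
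\[
R_n(m)=\sum_{t=1}^{T}\sum_{i=1}^n\sum_{s=1}^{B/n}\big[f(w_i(t),x_i(t,s))-f(w^*,x_i(t,s))\big].
\]
For smooth convex losses, Dekel et al.~\cite{Dekel} attained the optimal order $\E[R_n(m)]=\order{\sqrt m}$ with exact averaging. The main theorem of~\cite{TR} extends this to averaging with error $\delta$.

\subsection{Stochastic Optimization}

Here only the final answer matters, and no samples are charged during communication. Node $i$ reports $\what_i(T)=\frac1T\sum_{t=1}^T w_i(t)$, and the quantity to be controlled is
\[
\Delta_n(T)=\max_i \E[F(\what_i(T))]-F(w^*).
\]

\subsection{Contributions}

Our contribution is a simpler proof of the main regret bound~\cite[Theorem~1]{TR}. The original proof first bounds the regret of a reference sequence and then transfers the bound to the nodes. It relies on five lemmas, a mini-batch of fictitious gradients, two error sequences and two linear models of $F$. We use the reference sequence only to define a potential, and we apply convexity at the points where the nodes actually took their gradients. The regret of the nodes then appears directly as the expected decrease of the potential, and the two remaining effects of disagreement add up to a single term.

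The resulting bound implies that of~\cite{TR} term by term, once two necessary corrections described in Section~\ref{sec:general} are made to the latter. We also derive the gossip theorem~\cite[Theorem~2]{TR} under a weaker condition on the number of iterations, and the rate of the optimization theorem~\cite[Theorem~3]{TR} with different constants. All references to~\cite{TR} are to the arXiv text.

\subsection{Paper Organization}

Sections~\ref{sec:prob}--\ref{sec:alg} fix the assumptions, the averaging protocols and the algorithm. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:analysis}. Section~\ref{sec:discussion} compares the argument with earlier ones and attributes its ingredients, and Section~\ref{sec:conc} concludes. The appendix shows that the two corrections are needed.

\section{Notation and Assumptions}
\label{sec:prob}

Norms of vectors are Euclidean, and $\nabla f$ is the gradient in $w$. The setting is that of~\cite{TR}.

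\begin{ass}\label{ass:set}
The set $\W\subset\R^d$ is compact and convex, and it contains the starting point $0$.
\end{ass}

\begin{ass}\label{ass:loss}
Each $f(\cdot,x)$ is convex and continuously differentiable, and for all $u,v\in\W$,\footnote{The first condition is the form in which~\cite{TR} uses $L$-Lipschitz continuity on $\W$. The two are equivalent when $\W$ has interior points. Otherwise they become equivalent after gradients and dual variables are projected onto the linear span of $\W$, which changes no predictor.}
\[
\norm{\nabla f(u,x)}\le L,\qquad \norm{\nabla f(u,x)-\nabla f(v,x)}\le K\norm{u-v}.
\]
\end{ass}

By dominated convergence $\nabla F=\E_x[\nabla f(\cdot,x)]$, so $F$ has the same properties.

\begin{ass}\label{ass:var}
For all $w\in\W$, we have $\E_x\norm{\nabla f(w,x)-\nabla F(w)}^2\le\sigma^2$.
\end{ass}

We use two textbook inequalities. Integrating $\nabla F$ along a segment gives
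\begin{equation}\label{eq:smooth}
F(u)\le F(v)+\ip{\nabla F(v)}{u-v}+\tfrac K2\norm{u-v}^2\qquad(u,v\in\W).
\end{equation}
If $\psi$ is $\beta$-strongly convex on $\W$ and is minimized there at $v$, then
\begin{equation}\label{eq:growth}
\psi(u)\ge\psi(v)+\tfrac\beta2\norm{u-v}^2\qquad(u\in\W).
\end{equation}
To see this, divide $\psi(v)\le\psi(\theta u+(1-\theta)v)\le\theta\psi(u)+(1-\theta)\psi(v)-\frac\beta2\theta(1-\theta)\norm{u-v}^2$ by $\theta$ and let $\theta\downarrow0$.

\section{Distributed Averaging Protocols}
\label{sec:protocols}

An averaging protocol takes a vector $y_i$ from each node and returns a vector $y_i^+$ to it. Write $\ybar=\frac1n\sum_i y_i$. The protocol has \emph{accuracy} $\delta$ if $\norm{y_i^+-\ybar}\le\delta$ for every $i$, and it \emph{preserves the mean} if $\frac1n\sum_i y_i^+=\ybar$. We require these properties only on the inputs that the algorithm supplies. The \emph{latency} of the protocol is the number $\mu\ge0$ introduced above.

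Exact averaging preserves the mean and has $\delta=0$. The main approximate example is gossip~\cite{Boyd}. Let $P$ be a doubly stochastic matrix whose positive entries lie exactly on the diagonal and on the edges of a connected undirected graph. Then $k$ gossip iterations return $y_i^+=\sum_j[P^k]_{ij}\,y_j$, which also preserves the mean. With $J=\frac1n\mathbf{1}\mathbf{1}^T$, let
\[
\lambda=\norm{P-J}_2<1
\]
be the second largest singular value of $P$. For symmetric $P$ with nonnegative eigenvalues, this is the eigenvalue $\lambda_2(P)$ used in~\cite{TR}. For general $P$, the contraction estimate quoted in~\cite[Lemma~7]{TR} must likewise be read with the singular value.

\section{Dual Averaging with Approximate Mini-Batches}
\label{sec:alg}

Let $h$ be a proximal function in the usual sense~\cite{Nesterov}: it is lower semicontinuous and $1$-strongly convex on $\W$, and $\min_{\W}h=h(0)=0$. Set
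\[
a(t)=\sqrt{t/B},\qquad \beta(t)=K+a(t).
\]
The algorithm of~\cite{TR} starts from $z_i(1)=w_i(1)=0$ and repeats
\begin{align}
g_i(t)&=\frac nb\sum_{s=1}^{b/n}\nabla f(w_i(t),x_i(t,s)),\label{eq:g}\\
z_i(t+1)&=\text{the protocol's output at node $i$ on the inputs }y_j=z_j(t)+g_j(t),\label{eq:z}\\
w_i(t+1)&=\arg\min_{w\in\W}\big\{\ip{z_i(t+1)}{w}+\beta(t+1)h(w)\big\}.\label{eq:w}
\end{align}

\section{Main Results}
\label{sec:results}

\subsection{Online Prediction}

\subsubsection{Regret Bound for a General Protocol}
\label{sec:general}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:set}--\ref{ass:var}, run \eqref{eq:g}--\eqref{eq:w} with a mean-preserving protocol of accuracy $\delta$ and latency $\mu$. Then, with $B=b+\mu$,
\begin{equation}\label{eq:main}
\E[R_n(m)]\le B\big[F(0)-F(w^*)+Kh(w^*)\big]+\Big[h(w^*)+\sigma^2\frac Bb+2\delta LB\Big]\sqrt m .
\end{equation}
\end{thm}

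Section~\ref{sec:proofmain} contains the proof. For comparison, with $D$ the diameter of $\W$, the bound printed in~\cite[Theorem~1]{TR} is
\begin{equation}\label{eq:printed}
B\big[F(0)-F(w^*)+Kh(w^*)\big]+\tfrac34\delta^2K^2B^{5/2}+\Big[2\sigma^2\frac Bb+2\delta KD\frac Bn+2\delta LB\Big]\sqrt m .
\end{equation}
That statement needs two corrections, both of which can be read off from its proof.
\begin{enumerate}
\item The term $h(w^*)\sqrt m$ must be added. It is present in the last display of~\cite[Section~6.1]{TR} and is lost in the final equality.
\item The protocol must preserve the mean. This is used at the start of~\cite[Section~6.2]{TR}, but it does not follow from accuracy $\delta$.
\end{enumerate}
Appendix~\ref{app:examples} shows that the statement fails if either correction is left out. Theorem~\ref{thm:main} is stronger than the corrected statement, since it drops the terms in $\delta^2K^2$ and $\delta KD$ and halves the term in $\sigma^2$. Substituting in~\eqref{eq:main} gives the optimal rate.

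\begin{cor}\label{cor:rate}
Suppose that $\delta\le1/(b+\mu)$ and $\mu=\order{b}$. Then $\E[R_n(m)]=\order{b+\sqrt m}$. This is $\order{\sqrt m}$ whenever $b=\order{\sqrt m}$, and in particular for $b=m^\rho$ with $0<\rho<1/2$.
\end{cor}

The condition on $\mu$ is tacit in~\cite[Corollary~1]{TR}. Some such condition is unavoidable, because the first round alone costs $(b+\mu)[F(0)-F(w^*)]$.

\subsubsection{Regret Bound for Gossip}

More gossip improves the accuracy, but it also increases the latency and so tightens the requirement $\delta\le1/(b+\mu)$. The next theorem says how much is enough.

\begin{thm}\label{thm:gossip}
Under Assumptions~\ref{ass:set}--\ref{ass:var}, implement \eqref{eq:z} by $k\ge1$ gossip iterations with latency $\mu=\gamma k$, where $0\le\gamma<b$. If
\begin{equation}\label{eq:k}
k\ge\frac{1}{(1-\lambda)(1-\gamma/b)}\,\log\Big(1+\frac{Lb\sqrt n}{1-\lambda}\Big),
\end{equation}
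then every round has accuracy $\delta=1/(b+\mu)$, and so \eqref{eq:main} holds with this $\delta$. Condition~\eqref{eq:k} is implied by the condition of~\cite[Theorem~2]{TR},
\begin{equation}\label{eq:kTR}
k\ge\frac1{1-\gamma/b}\left(\frac{1}{1-\lambda}\log\frac{4Lb\sqrt n}{1-\lambda}+\frac1{2Lb}+1\right).
\end{equation}
\end{thm}

This is proved in Section~\ref{sec:proofgossip}. For a fixed network and fixed $\gamma$, the least $k$ allowed by either condition is $\order{\log b}$ as $b$ grows. Corollary~\ref{cor:rate} therefore applies, and $b=m^\rho$ gives regret $\order{\sqrt m}$.

\subsection{Stochastic Optimization}

\begin{thm}\label{thm:opt}
In the setting of Theorem~\ref{thm:main} with $\mu=0$ and $\delta\le1/b$,
\[
\Delta_n(T)\le\frac{F(0)-F(w^*)+Kh(w^*)}{T}+\frac{h(w^*)+\sigma^2+6L}{\sqrt{bT}} .
\]
\end{thm}

See Section~\ref{sec:proofopt} for the proof. For $b=Cn$, the leading term is $\order{1/\sqrt{nT}}$, as in~\cite[Theorem~3]{TR}. If $\lambda$ is bounded away from $1$, then Theorem~\ref{thm:gossip} with $\gamma=0$ shows that $\order{\log n}$ gossip iterations per round suffice. The bound printed in~\cite{TR} has $\sigma^2/4+2L$ in place of our $\sigma^2+6L$, has additional terms in $K^2$ and $KD$, and again omits $h(w^*)$ from the leading term. We recover its rate but do not claim its constants.

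\section{Analysis}
\label{sec:analysis}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

Let $\zbar(t)$ and $\gbar(t)$ be the averages of $z_i(t)$ and $g_i(t)$ over the nodes. The two properties of the protocol give
\[
\zbar(t+1)=\zbar(t)+\gbar(t),\qquad\norm{z_i(t)-\zbar(t)}\le\delta .
\]
The value $\beta(T+1)$ has no effect on the first $T$ rounds, so we redefine it to be $\beta(T)$. Put
\[
\psi_t(w)=\ip{\zbar(t)}{w-w^*}+\beta(t)h(w),\qquad
\wbar(t)=\arg\min_{w\in\W}\psi_t(w),\qquad
V(t)=F(\wbar(t))-\psi_t(\wbar(t)).
\]
Fix $t\le T$ and omit the argument $t$ from $w_i,\wbar,z_i,\zbar,\gbar,a,\beta$.

\paragraph{Disagreement.}
The points $\wbar$ and $w_i$ minimize $\psi_t$ and $\psi_t+\ip{z_i-\zbar}{\cdot}$, respectively. Adding the two corresponding instances of~\eqref{eq:growth} gives $\beta\norm{w_i-\wbar}^2\le\ip{z_i-\zbar}{\wbar-w_i}$. Hence
\begin{equation}\label{eq:close}
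\norm{w_i-\wbar}\le\delta/\beta .
\end{equation}

\paragraph{Change in the potential.}
Let $u=\wbar(t+1)-\wbar$. Since $h\ge0$ and $\beta(t+1)\ge\beta$, we have $\psi_{t+1}\ge\psi_t+\ip{\gbar}{\cdot-w^*}$. So \eqref{eq:smooth} and \eqref{eq:growth} give
\begin{align*}
F(\wbar+u)&\le F(\wbar)+\ip{\nabla F(\wbar)}{u}+\tfrac K2\norm u^2,\\
\psi_{t+1}(\wbar+u)&\ge\psi_t(\wbar)+\ip{\gbar}{\wbar+u-w^*}+\tfrac{K+a}2\norm u^2 .
\end{align*}
Subtract, and use $\ip{e}{u}-\frac a2\norm u^2\le\norm e^2/(2a)$ with $e=\nabla F(\wbar)-\gbar$:
\begin{equation}\label{eq:step}
V(t+1)-V(t)\le\ip{\gbar}{w^*-\wbar}+\frac{\norm{\gbar-\nabla F(\wbar)}^2}{2a}.
\end{equation}

\paragraph{Expected change.}
Let $\E_t$ denote expectation conditional on the first $t-1$ rounds, which determine $\wbar$ and every $w_i$. Then $\gbar$ is an average of $b$ independent gradients. Its mean is $\frac1n\sum_i\nabla F(w_i)$ and its variance is at most $\sigma^2/b$. Convexity at $w_i$ and~\eqref{eq:close} give
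\[
\ip{\nabla F(w_i)}{w^*-\wbar}=\ip{\nabla F(w_i)}{w^*-w_i}+\ip{\nabla F(w_i)}{w_i-\wbar}\le F(w^*)-F(w_i)+\frac{L\delta}{\beta}.
\]
Each $\nabla F(w_i)$, and hence their average, lies within distance $2L$ of $\nabla F(\wbar)$, and also within distance $K\delta/\beta$. The squared distance is at most the product of these two bounds. Adding the variance,
\[
\E_t\norm{\gbar-\nabla F(\wbar)}^2\le\frac{\sigma^2}b+\frac{2LK\delta}{\beta}.
\]
Insert both estimates in~\eqref{eq:step}. Because $\beta=K+a$, the terms in $\delta$ sum to $\frac{L\delta}\beta\big(1+\frac Ka\big)=\frac{L\delta}a$, and therefore
\begin{equation}\label{eq:drift}
\frac1n\sum_{i=1}^n\big[F(w_i(t))-F(w^*)\big]\le V(t)-\E_t[V(t+1)]+\frac1{a(t)}\Big(\frac{\sigma^2}{2b}+L\delta\Big).
\end{equation}

\paragraph{Summation.}
The samples of round $t$ are independent of the $w_i(t)$, so the expected regret of that round is $B$ times the expectation of the left side of~\eqref{eq:drift}. Moreover,
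\[
V(1)=F(0),\qquad V(T+1)\ge F(w^*)-\psi_{T+1}(w^*)=F(w^*)-\beta(T)h(w^*),\qquad\sum_{t=1}^T\frac1{a(t)}\le2\sqrt{BT}=2\sqrt m .
\]
Summing~\eqref{eq:drift} over $t$ thus yields
\[
\E[R_n(m)]\le B\big[F(0)-F(w^*)+\beta(T)h(w^*)\big]+\Big(\sigma^2\frac Bb+2\delta LB\Big)\sqrt m .
\]
Since $B\beta(T)=BK+\sqrt m$, this is~\eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:gossip}}
\label{sec:proofgossip}

Write $s=1-\lambda\in(0,1]$, $r=\gamma/b$, $A=Lb\sqrt n$ and $\delta=1/(b+\gamma k)$. Condition~\eqref{eq:k} says that $e^{s(1-r)k}\ge1+A/s$. Multiplying by $e^{srk}\ge1+srk$ gives
\[
e^{sk}\ge(1+A/s)(1+srk)\ge1+A(1+rk)=1+L\sqrt n/\delta .
\]
Let $Z(t)$ and $G(t)$ be the matrices with rows $z_i(t)-\zbar(t)$ and $g_i(t)$. The matrix $P^k-J=(P-J)^k$ annihilates constant vectors, so $Z(t+1)=(P-J)^k(Z(t)+G(t))$. We have $\lambda\le e^{-s}$ and, in the Frobenius norm, $\norm{G(t)}_{\mathrm F}\le L\sqrt n$. Hence $\norm{Z(t)}_{\mathrm F}\le\delta$ implies
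\[
\norm{Z(t+1)}_{\mathrm F}\le e^{-sk}(\delta+L\sqrt n)\le\delta .
\]
As $Z(1)=0$, induction shows that every row of every $Z(t)$ has norm at most $\delta$. This is the claimed accuracy.

Finally, \eqref{eq:kTR} implies~\eqref{eq:k}, because it gives
\[
e^{s(1-r)k}\ge\frac{4A}s\,e^{s/(2Lb)}\ge\frac{4A}s+2\sqrt n\ge1+\frac As . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:opt}}
\label{sec:proofopt}

By~\eqref{eq:close}, any two nodes satisfy $F(w_j(t))\le F(w_i(t))+2L\delta/a(t)$. Average over $i$ and $t$, and use the convexity of $F$. With $m=bT$, this gives
\[
\E[F(\what_j(T))]-F(w^*)\le\frac{\E[R_n(m)]}{m}+\frac{2L\delta}T\cdot2\sqrt{bT}=\frac{\E[R_n(m)]}{m}+\frac{4L\delta b}{\sqrt{bT}} .
\]
Now apply~\eqref{eq:main} with $B=b$ and $\delta b\le1$. \qed

\section{Discussion}
\label{sec:discussion}

Most of the ingredients above are known. The quantity $-\psi_t(\wbar(t))$ is, up to an additive constant, the smoothed gap function of Nesterov~\cite{Nesterov}. Adding $K$ to $\beta(t)$ so that only the gradient noise is charged is the device of the serial analyses of Lan~\cite{Lan}, Xiao~\cite{Xiao} and Dekel et al.~\cite{Dekel}. Inequality~\eqref{eq:step} is a one-step form of their argument; Joulani et al.~\cite{Joulani} give a modular treatment that separates it from the use of convexity, as we do. The reference sequence, the estimate~\eqref{eq:close} and the use of convexity at the local iterates all appear in the nonsmooth analysis of Duchi et al.~\cite{Duchi}, whose bound does not improve with the mini-batch variance. Splitting an inexact gradient average into bias and variance is also standard; see Nokleby and Bajwa~\cite{Nokleby} for distributed mirror descent. The matrix recursion in Section~\ref{sec:proofgossip} is the usual one for consensus.

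What we add is the way these pieces are combined, which differs from~\cite{TR} in two places. First, the proof there applies convexity at $\wbar(t)$, where no gradient was computed. The resulting gradient error is paired with $w^*-\wbar(t)$ and costs $KD\delta/\beta(t)$ per round. A separate step is then needed to pass from $\wbar(t)$ to the nodes. Applying convexity at $w_i(t)$ removes both the cost and the step. Second, we bound the squared bias by $2L\cdot K\delta/\beta$ instead of $(K\delta/\beta)^2$. It then merges exactly with the other term in $\delta$, and only one series remains to be summed. For gossip, the inequality $e^x\ge1+x$ replaces the fixed-point equation and tangent-line argument of~\cite[Section~6.3]{TR}.

We know of no shorter proof in later work. Ferdinand et al.~\cite{Ferdinand} extend the theorem to variable mini-batch sizes. They start from the decomposition of~\cite{TR}, and their bound retains the terms in $\delta^2K^2$ and $\delta KD$, as well as the term $\beta(T)h(w^*)$. Al-Lawati and Draper~\cite{AlLawati} allow delayed gradients. Their bound has no term in $\delta KD$, but its consensus term is of order $\delta Lb^{3/2}\sqrt m$, compared with $\delta Lb\sqrt m$ here. Recent near-optimal rates for decentralized stochastic optimization, such as those of Kluger et al.~\cite{Kluger}, concern different, accelerated algorithms.

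\section{Conclusion and Future Work}
\label{sec:conc}

The effect of approximate averaging on mini-batch dual averaging is captured by the single inequality~\eqref{eq:drift}: it costs $L\delta/a(t)$ per sample in round $t$, and nothing else. Since that inequality involves one round only, it also holds when the accuracy varies from round to round. It may therefore be a convenient starting point for the asynchronous setting raised in~\cite{TR}, which we have not treated.

\appendix

\section{Necessity of the Two Corrections}
\label{app:examples}

In both examples, $\W=[0,1]$, $h(w)=w^2/2$ and $f(w,x)=-\theta w$ for some $\theta>0$. Then $w^*=1$, $K=0$ and $L=\theta$, and Assumption~\ref{ass:var} holds for every $\sigma>0$.

\paragraph{The term $h(w^*)\sqrt m$.}
Use exact averaging, and take $T>4$, $\theta=1/(2\sqrt m)$ and $\sigma^2=b/(16B)$. Then $z_i(t)=-\theta(t-1)$, so $w_i(t)\le\theta t/a(t)=\theta\sqrt{Bt}\le1/2$ for all $t\le T$. The regret is therefore at least $m\theta/2=\sqrt m/4$. However, \eqref{eq:printed} equals $\sqrt m/(2T)+\sqrt m/8$, which is less than $\sqrt m/4$.

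\paragraph{Preservation of the mean.}
Fix $\delta>0$, take $\theta=\delta$, and let the protocol return $\ybar+\delta$ to every node. It has accuracy $\delta$, and it cancels the gradient in every round, so $z_i(t)=w_i(t)=0$ for all $t$. The regret is $\delta m$. For large $m$ this exceeds~\eqref{eq:printed}, even after $h(w^*)\sqrt m$ is added.

\end{document}
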